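\documentclass[aps,pre,reprint,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\res}{{\rm res}}
\newcommand{\bg}{{\rm bg}}
\newcommand{\br}[1]{\langle #1\rangle}
\begin{document}
\title{Unbounded separation of initial heat-current decay and thermal transport\\
at a three-body resonance in a one-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive upper and lower bounds on the zero-frequency heat response of a dilute one-dimensional spinless Fermi gas with three-body collisions.
They hold for the full linearized Boltzmann operator with any energy dependence of the scattering probability.
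Near a three-body resonance, Guo recently found numerically that a faster initial heat-current decay can accompany a larger thermal conductivity.
We prove that this effect grows without bound as the ratio $\vartheta$ of temperature to range energy decreases.
Moving the resonance can enlarge both quantities by a factor $\vartheta^{-1/2}$, up to logarithms, and this exponent is optimal.
To the same accuracy, we obtain the conductivity at every resonance position in closed form.
The resonance energy of fastest integrated relaxation grows as $0.096\,T\ln(1/\vartheta)$ and eventually overtakes that of fastest initial decay.
Above it, the ratio of the two rates grows as the $7/2$ power of the resonance energy.
We also exhibit pairs of resonance positions whose dissipative responses reverse their ordering at least three times, with unbounded contrast.
\end{abstract}
\maketitle

\section{Introduction}
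\label{sec:intro}

One-dimensional gases can stay far from equilibrium through many collisions~\cite{Kinoshita2006}.
Binary collisions of identical particles leave the set of momenta unchanged, so relaxation begins with three-body processes~\cite{Mazets2008}.
These processes govern thermoelectric corrections in quantum wires~\cite{Lunde2007} and heat conduction in degenerate Fermi gases~\cite{Matveev2019}.
They can become inefficient for very energetic particles~\cite{Bard2018}.

The relaxation-time approximation identifies the transport rate with the initial decay rate of the heat current.
Its error is at most a few percent for resonating fermions in two and three dimensions at high temperature~\cite{Fujii2021}.
In a quasi-one-dimensional Bose gas, the error exceeds 20\% at low temperature~\cite{Tanaka2022}.

Guo found a much larger separation of the two rates for spinless fermions near a three-body resonance~\cite{Guo2026}.
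That calculation uses 96 Hermite modes at four reduced temperatures between $\vartheta=0.003$ and $0.02$.
The initial rate peaks for a resonance energy near $6T$, and the transport rate peaks near $4T$.
For one pair of resonance positions, the initial rate rises by a factor of 1.61 while the low-frequency response rises by a factor of 2.8.
Interval arithmetic certifies two reversals of the frequency-dependent responses for this pair.
These enclosures require a nonzero frequency, and the mode expansion bounds the zero-frequency conductivity only from below.
The possible size of the effect and its behavior at lower temperature have remained open.

Several general methods bear on these questions.
Complementary variational principles bound Boltzmann transport coefficients from both sides~\cite{Jensen1969}.
Constructive coercivity estimates are available for binary collisions in higher dimensions~\cite{Mouhot2006}.
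In anharmonic chains, modes with a vanishing collision frequency make the kinetic conductivity diverge~\cite{Pereverzev2003,Lukkarinen2008}.
Our derivation borrows Abel's method of eliminating unknown functions by differentiation~\cite{Pereira2011}.
Desvillettes used a related elimination to estimate the entropy production of binary collisions~\cite{Desvillettes1989}.

In this paper, we bound the conductivity of the model of Ref.~\cite{Guo2026} analytically, without truncating the collision operator.
The main tool is an identity that recovers the third derivative of a distortion from its three-particle sum at one collision energy.
It reduces both bounds to the same one-dimensional integral over the scattering probability.
For small $\vartheta$, the bounds fix the ratio of the two rates at every resonance position, up to powers of $\ln(1/\vartheta)$.
The largest ratio is of order $\vartheta^{-1}$, and the largest simultaneous enhancement of initial rate and conductivity is of order $\vartheta^{-1/2}$.
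The transport optimum moves to arbitrarily high $E_r/T$, where $E_r$ is the resonance energy.
The ordering of the two optima in Ref.~\cite{Guo2026} is therefore inverted at sufficiently low temperature.
We further derive the asymptotic rate of the slow heat-current modes and prove that three reversals of the response can occur.

Section~\ref{sec:theory} specifies the model, derives the identity, and states the bounds.
Section~\ref{sec:results} applies them to the resonance, and Sec.~\ref{sec:summary} gives our conclusions.
The Appendixes contain the proof of the bounds, the estimates of the energy integrals, and the evaluation of the slow-mode coefficient.
Units with $\hbar=k_{\rm B}=1$ are used.

\section{Theoretical framework}
\label{sec:theory}

\subsection{Scattering probability and resonance parameters}

The model consists of spinless fermions with mass $m$, density $n$, temperature $T$, and fugacity $z\ll1$.
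They interact through a separable three-body force with the vertex $(k_1-k_2)(k_2-k_3)(k_3-k_1)\e^{-x/2}$.
Here $x=E/E_R$ is the relative energy in units of the range energy.
The scattering probability derived in Ref.~\cite{Guo2026} is
\begin{subequations}
\label{eq:ab}
\begin{align}
 \sin^2\delta_3&=\frac{b(x)^2}{a(x)^2+b(x)^2},\qquad b(x)=\pi x^3\e^{-x},\\
 a(x)&=\eta+x+x^2-x^3\e^{-x}\operatorname{Ei}(x).
\end{align}
\end{subequations}
The detuning $\eta$ differs from 2 at every finite coupling, and $a(x)\to\eta-2$ at large $x$.
The derivative $a'(x)$ is continuous, bounded, and independent of $\eta$, with $a'(0)=1$.
Let $x_m$ be its first zero.
The low-energy resonance is the root $a(x_r)=0$ with $0\le x_r\le x_m$, and its energy is $E_r=x_rE_R$.
We write
\begin{equation}
 \vartheta=T/E_R,\qquad u=E/T,\qquad u_r=E_r/T.
\end{equation}
Statements about every resonance position refer to the whole branch $0\le u_r\le x_m/\vartheta$.
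All rates and frequencies are measured in the detuning-independent unit $\gamma_0=560\sqrt3\pi z^2\vartheta^4T$.

\subsection{Collision operator and heat response}

A relative distortion of the momentum distribution is a function $\phi(y)$ of $y=k/\sqrt{mT}$.
The inner product $(\cdot,\cdot)_0$ and the norm $\|\cdot\|$ carry the weight $w_0(y)=\e^{-y^2/2}/\sqrt{2\pi}$.
The Hermite modes $\psi_j=\He_j/\sqrt{j!}$ are orthonormal, and $\psi_3$ is the normalized heat current.

A triple with center $s$ and relative energy $u$ has the momenta
\begin{equation}
 y_1=s+\xi,\quad y_{2,3}=s-\frac\xi2\pm q,\quad q=\sqrt{u-\frac34\xi^2},
\end{equation}
where $\xi=R\cos\alpha$ and $R=\sqrt{4u/3}$.
The vertex gives the hyperangle $\alpha$ the density $\sin^23\alpha/\pi$.
The densities of $s$ and $\xi$ are thus
\begin{align}
 g(s)&=\sqrt{\frac3{2\pi}}\,\e^{-3s^2/2},\\
 \rho_u(\xi)&=\frac2{\pi R}\left(1-\frac{4\xi^2}{R^2}\right)^2\sqrt{1-\frac{\xi^2}{R^2}}\le\frac6R.
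 \label{eq:rho}
\end{align}
Let $\Phi(s,\xi)=\sum_i\phi(y_i)$, and let $\bar\Phi(s)=\int\dd\xi\,\rho_u\Phi$ be its angular mean.
With $\Psi=\Phi-\bar\Phi$, the collision operator $\mathcal L$ in Appendixes B and C of Ref.~\cite{Guo2026} has the quadratic form
\begin{subequations}
\label{eq:form}
\begin{align}
 D[\phi]&=(\phi,\mathcal L\phi)_0=\int_0^\infty\dd u\,\mu(u)D_u[\phi],\\
 D_u[\phi]&=\int\dd s\int_{-R}^R\dd\xi\,g(s)\rho_u(\xi)\Psi(s,\xi)^2,\\
 \mu(u)&=\frac{\e^{-u}\sin^2\delta_3}{280\pi^2\vartheta^4}.
\end{align}
\end{subequations}
Equations~\eqref{eq:ab} and \eqref{eq:form} are the only inputs from that work in our proofs.

The shift $\alpha\to\alpha+2\pi/3$ permutes the three momenta and preserves the weight.
Hence the mean of any sum $\sum_if(y_i)$ is three times the mean of $f(y_1)$.
For the same reason, the range $|\xi|<R/2$ supplies exactly one third of $D_u$.
The measure $g\,\e^{-u}\dd s\,\dd u\,\dd\alpha/(2\pi)$ describes three independent thermal momenta.
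Unitarity therefore makes $\mathcal L$ a bounded operator.

Let $\nu_j$ be the spectral measure of $\mathcal L$ for the source $\psi_j$.
The correlation $C_j(t)=(\psi_j,\e^{-\mathcal Lt}\psi_j)_0$ has the Laplace transform
\begin{equation}
 \tilde C_j(p)=\int\frac{\dd\nu_j(\lambda)}{\lambda+p}
 =\sup_\phi\frac{(\psi_j,\phi)_0^2}{D[\phi]+p\|\phi\|^2}.
 \label{eq:var}
\end{equation}
This is the usual variational principle~\cite{Jensen1969}.
Since $\mathcal L$ is bounded, real smooth trial functions of compact support suffice.
Monotone convergence extends Eq.~\eqref{eq:var} to $p=0$, where the value may be infinite.

The initial rate, the transport rate, and the memory factor are
\begin{equation}
 \gamma_Q=D[\psi_3],\quad \gamma_\tr=\frac1{\tilde C_3(0)},\quad K=\frac{\gamma_Q}{\gamma_\tr}\ge1.
\end{equation}
For $\phi=\He_3$, one finds $\Psi=\frac34R^3\cos3\alpha$, so that
\begin{equation}
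 \gamma_Q=\frac1{18}\int_0^\infty\dd u\,\mu(u)u^3.
 \label{eq:gQ}
\end{equation}
In units of $3nT/(2m\gamma_0)$, the dissipative thermal conductivity is
\begin{equation}
 \Ree\kappa(\omega)=\int\frac{\lambda\,\dd\nu_3(\lambda)}{\lambda^2+\omega^2},\qquad
 \kappa(0)=\gamma_\tr^{-1}.
 \label{eq:kappa}
\end{equation}

\subsection{Collision kinematics and shell identity}
\label{sec:identity}

An upper bound on Eq.~\eqref{eq:var} requires control of $\phi$ by $\Psi$.
Quadratic polynomials have $\Psi=0$, so the natural quantity to recover is $\phi'''$.
We recover it at fixed $u$ in three steps.

We set $y=s+\xi$ and introduce
\begin{equation}
 \partial_+=\partial_\xi+\tfrac12\partial_s,\qquad
 \partial_-=\partial_\xi-\partial_s.
\end{equation}
The first derivative holds $s-\xi/2$ fixed, and the second holds $y$ fixed.
The first step removes the two partners with the operator
\begin{equation}
 \mathcal A=\frac4{3u}\left(q^2\xi\,\partial_+^2-u\,\partial_+-\frac9{16}\xi^3\partial_s^2\right).
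 \label{eq:A}
\end{equation}
The $\xi$ derivatives of $q$ are $q'=-3\xi/(4q)$ and $q''=-3u/(4q^3)$.
Acting on $\phi(s-\xi/2\pm q)$, the bracket in Eq.~\eqref{eq:A} thus gives
\begin{equation}
 \left(q^2\xi q'^2-\tfrac9{16}\xi^3\right)\phi''\pm\left(q^2\xi q''-uq'\right)\phi'=0.
\end{equation}
The remaining terms of $\Psi$ give
\begin{align}
 \mathcal A\Psi={}&3\left(\xi-\frac{\xi^3}u\right)\phi''(y)-2\phi'(y)\nonumber\\
 &-\left(\frac\xi3-\frac{\xi^3}u\right)\bar\Phi''(s)+\frac23\bar\Phi'(s).
 \label{eq:APsi}
\end{align}

The second step removes the angular mean.
The operator $\mathcal B=\partial_\xi^2-\xi\partial_\xi^3$ annihilates $1$, $\xi$, and $\xi^3$, and hence
\begin{align}
 \mathcal B\mathcal A\Psi={}&\left(4+\frac{36\xi^2}u\right)\phi'''(y)
 -\left(4\xi-\frac{24\xi^3}u\right)\phi^{(4)}(y)\nonumber\\
 &-3\left(\xi^2-\frac{\xi^4}u\right)\phi^{(5)}(y).
\end{align}
At fixed $y$, this is a quartic polynomial in $\xi$.
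The third step evaluates it at $\xi=0$ by Taylor's formula, with the result
\begin{equation}
 \phi'''(s+\xi)=\mathcal P\Psi,\qquad
 \mathcal P=\frac14\sum_{k=0}^4\frac{(-\xi)^k}{k!}\,\partial_-^k\,\mathcal B\mathcal A.
 \label{eq:identity}
\end{equation}
This identity holds at every point with $|\xi|<R$.
The coefficients of $\mathcal P$ are polynomials in $\xi$ and $1/u$, so they remain regular as $u\to\infty$.

\subsection{Bounds on the integrated correlation}

We write $\br y=1+|y|$ and $[X]_+=\max(X,0)$.
The relation $X\lesssim X'$ means that $X/X'$ is bounded by a constant, and $X\asymp X'$ means that this holds in both directions.
The letter $N$ denotes a fixed exponent, which may increase from line to line.
Unless stated otherwise, constants and exponents depend only on the source index $j$.

The scattering probability enters the bounds through the functions
\begin{subequations}
\label{eq:Omega}
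\begin{align}
 B_u(y)&=\frac{u^3}{(1+u)^{7/2}}\exp\left(-\frac32\big[\,|y|-R\,\big]_+^2\right),\\
 \Omega(y)&=\int_0^\infty\dd u\,\mu(u)B_u(y),\\
 H_p(y)&=\frac{\e^{-y^2}}{\Omega(y)+p\,\e^{-y^2/2}}.
\end{align}
\end{subequations}
Appendix~\ref{app:bounds} proves that, for every $j\ge3$ and $p\ge0$,
\begin{equation}
 \sup_y\frac{H_p(y)}{\br y^N}\lesssim\tilde C_j(p)\lesssim\sup_y\br y^NH_p(y).
 \label{eq:master}
\end{equation}
The same constants apply at all temperatures and to any measurable probability $0\le\sin^2\delta_3\le1$.
The case $j=3$ and $p=0$ bounds the zero-frequency conductivity.
The case $j=4$ covers the fourth-moment probe proposed in Ref.~\cite{Guo2026}.

Up to powers of $\br y$, the product $\Omega(y)\e^{y^2/2}$ is an effective relaxation rate at momentum $y$.
Thus $H_0(y)$ is a thermal weight multiplied by a lifetime.
A particle with $|y|>R$ can collide at energy $u$ only if the center of its triple moves with it.
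The Gaussian in $B_u$ is the probability cost of that motion.

\section{Results and discussion}
\label{sec:results}

\subsection{Resonant and nonresonant collisions}

We first decide when the conductivity is finite.
At fixed $\vartheta$ and $\eta\ne2$, the weight $\mu(u)$ is positive and behaves as a constant times $u^6\e^{-(1+2\vartheta)u}$ at large $u$.
Minimizing $\frac34(1+2\vartheta)R^2+\frac32(|y|-R)^2$ over $R$ in Eq.~\eqref{eq:Omega} gives, by Laplace's method,
\begin{equation}
 \ln H_0(y)=\frac{2\vartheta-3}{6+4\vartheta}\,y^2+O(\ln|y|)
\end{equation}
at large $|y|$.
By Eq.~\eqref{eq:master}, $\kappa(0)$ is finite for $\vartheta<3/2$ and infinite for $\vartheta>3/2$.
In particular, it is finite for all the states computed in Ref.~\cite{Guo2026}.

From here on, $\vartheta$ is small, and we define
\begin{equation}
 L=\ln\frac1\vartheta,\quad
 \gamma_\res=\frac{u_r^6\e^{-u_r}}{7!\,\vartheta^2},\quad
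 \gamma_\bg=\frac1{(1+u_r)^2}.
\end{equation}
The rate $\gamma_\res$ is the narrow-resonance expression of Ref.~\cite{Guo2026}.
With $R_r=\sqrt{4u_r/3}$, the corresponding part of $\Omega$ is of order
\begin{equation}
 \Omega_\res(y)=\frac{\gamma_\res}{(1+u_r)^{7/2}}
 \exp\left(-\frac32\big[\,|y|-R_r\big]_+^2\right).
\end{equation}
Appendix~\ref{app:energy} shows that the complete amplitude satisfies
\begin{subequations}
\label{eq:est}
\begin{align}
 \gamma_Q&\asymp\gamma_\res+\gamma_\bg,\label{eq:estQ}\\
 \Omega(y)&\gtrsim\Omega_\res(y)\qquad(u_r\le3L),\label{eq:estres}\\
 \Omega(y)&\gtrsim\gamma_\bg\br y^{-1}\e^{-(1/2+2\vartheta/3)y^2},\label{eq:estbg}\\
 \Omega(y)&\lesssim\Omega_\res(y)+(\br y+u_r)^N\e^{-y^2/2}.\label{eq:estup}
\end{align}
\end{subequations}
For $u_r>3L$, one has $\gamma_\res\le u_r^6\e^{-u_r/3}\lesssim\gamma_\bg$.

The ratio $\e^{-y^2}/\Omega_\res(y)$ grows as $\e^{y^2/2}$ to leading exponential order.
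Collisions at the resonance energy alone therefore cannot keep the conductivity finite.
Fast particles relax through the nonresonant collisions, even when these contribute negligibly to $\gamma_Q$.

\subsection{Memory factor at every resonance position}
\label{sec:memory}

Let $\ell=[\ln(u_r^6/\vartheta^2)]_+$, with $\ell=0$ at threshold.
Our central result is
\begin{equation}
 \ln K=\frac12\left[\ell-2\sqrt{3u_r\ell}-5u_r\right]_++O(\ln L),
 \label{eq:law}
\end{equation}
where the error is uniform over the whole resonance branch.

To derive it, suppose first that $\ell\le u_r$.
The bracket then vanishes, and $\gamma_\res\le1$.
Equations~\eqref{eq:master} and \eqref{eq:estbg} give $\gamma_\tr\gtrsim\gamma_\bg$.
Hence $1\le K\lesssim1+\gamma_\res/\gamma_\bg\lesssim L^2$, as required.

Now suppose that $\ell>u_r$.
This implies $u_r\le3L$, $\ell\le2L+O(\ln L)$, and $\gamma_Q\asymp\gamma_\res\asymp\e^{\ell-u_r}$.
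The resonant and nonresonant contributions exchange roles at the momentum
\begin{equation}
 Y=\sqrt\ell+\sqrt{3u_r}=O(\sqrt L).
\end{equation}
For $|y|\le R_r$, Eq.~\eqref{eq:estres} gives
\begin{equation}
 H_0(y)\lesssim(1+u_r)^{7/2}\gamma_\res^{-1}\e^{-y^2}.
 \label{eq:core}
\end{equation}
For $R_r\le|y|\le Y$, it gives $H_0\lesssim L^{7/2}\e^{S(|y|)}$, where
\begin{equation}
 S(y)=(y-\sqrt{3u_r})^2-\frac{y^2}2-\ell.
\end{equation}
This function is convex, with end values $S(R_r)=u_r-\ell-R_r^2$ and $S(Y)=-Y^2/2$.
For $|y|\ge Y$, we use Eq.~\eqref{eq:estbg} and $\vartheta Y^2\to0$.
For each fixed exponent $N'$, these estimates yield
\begin{equation}
 \sup_{|y|\ge R_r}\br y^{N'}H_0(y)\lesssim
 L^N\left(\frac{\e^{-R_r^2}}{\gamma_\res}+\e^{-Y^2/2}\right),
 \label{eq:tail}
\end{equation}
with $N$ and the constant depending on $N'$.
Equation~\eqref{eq:master} now gives $K\lesssim L^N\max(1,\e^{\ell-u_r-Y^2/2})$.

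Conversely, both terms of Eq.~\eqref{eq:estup} are $O(L^N\e^{-Y^2/2})$ at $y=Y$.
The lower bound in Eq.~\eqref{eq:master} then gives $K\gtrsim L^{-N}\e^{\ell-u_r-Y^2/2}$.
Together with $K\ge1$, this proves Eq.~\eqref{eq:law}.

At any fixed $u_r>0$, the memory factor therefore diverges,
\begin{equation}
 K=\vartheta^{-1}\e^{-\sqrt{6u_rL}}L^{O(1)}.
 \label{eq:fixed}
\end{equation}
Its maximum over all positions is $\vartheta^{-1}L^{O(1)}$, and $u_r=1/L$ attains this order.

We can now determine how strongly a faster initial decay can coexist with a larger conductivity.
For two resonance positions $A$ and $B$ at the same temperature,
\begin{equation}
 \sup_{A,B}\,\min\left\{\frac{\gamma_Q^A}{\gamma_Q^B},\frac{\kappa_A(0)}{\kappa_B(0)}\right\}
 =\vartheta^{-1/2}L^{O(1)}.
 \label{eq:enhance}
\end{equation}
The product of the two ratios is $K_A/K_B\le K_A$, which proves the upper bound.
For the lower bound, we take $u_r^A=1/L$ and $u_r^B=L/2$.
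Up to powers of $L$, their rates $(\gamma_Q,\gamma_\tr)$ are $(\vartheta^{-2},\vartheta^{-1})$ and $(\vartheta^{-3/2},\vartheta^{-3/2})$, respectively.
For comparison, the minimum in Eq.~\eqref{eq:enhance} is 1.61 for the pair studied in Ref.~\cite{Guo2026}.

\subsection{Drift of the transport optimum}

Let $u_Q$ and $u_\tr$ be resonance positions that maximize $\gamma_Q$ and $\gamma_\tr$.
Equation~\eqref{eq:estQ} confines $u_Q$ to a compact interval of positive values.
On this interval, the resonance becomes a Lorentzian of vanishing width, and $\gamma_Q/\gamma_\res\to1$ uniformly.
Thus $u_Q\to6$, as noted in Ref.~\cite{Guo2026}.

For $\ell\le u_r$, the transport rate is bounded by $\gamma_Q\lesssim1$.
For $\ell>u_r$, Eq.~\eqref{eq:law} is equivalent to $\ln\gamma_\tr=\min(\ell-u_r,Y^2/2)+O(\ln L)$.
In this range, we obtain
\begin{align}
 \ln\gamma_\tr\le{}&\min\left\{2L-u_r,\ \tfrac12\big(\sqrt{2L}+\sqrt{3u_r}\big)^2\right\}\nonumber\\
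 &+O(\ln L),
\end{align}
with equality for $u_r\ge1$.
The first entry has slope $-1$ in $u_r$, and the second has slope at least $3/2$.
Every maximizer therefore lies within $O(\ln L)$ of their intersection.
With $X^2=u_r/(2L)$, the intersection obeys $5X^2+2\sqrt3X=1$.
It follows that
\begin{equation}
 u_\tr=\frac{2(11-4\sqrt6)}{25}\ln\frac1\vartheta+O\left(\ln\ln\frac1\vartheta\right).
 \label{eq:opt}
\end{equation}
The coefficient is approximately 0.096.

A higher resonance reaches faster particles, but it is less populated thermally.
Equation~\eqref{eq:opt} is the balance between these two effects.
The separation $u_\tr-u_Q$ diverges, with the opposite sign to that found numerically for $0.003\le\vartheta\le0.02$.
The scaled maximum $\vartheta^2\gamma_\tr$, which is nearly constant in that window, equals $\e^{-u_\tr}L^{O(1)}$ and tends to zero.

\subsection{Slow heat-current modes}
\label{sec:slow}

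Above the transport optimum, the bracket in Eq.~\eqref{eq:law} vanishes and thermal particles control the conductivity.
A sharper result holds in any limit $\vartheta\to0$ with
\begin{equation}
 u_r\ge L/10,\qquad \gamma_\res/u_r^{3/2}\to\infty.
 \label{eq:window}
\end{equation}
The second condition allows positions up to $u_r\simeq2L$.
We define the slow rate
\begin{equation}
 \gamma_s=\frac{54\sqrt3}{\pi}\,\frac{\gamma_Q}{u_r^{7/2}}.
 \label{eq:gs}
\end{equation}
Since $1/10$ exceeds the coefficient in Eq.~\eqref{eq:opt}, both $\e^{-R_r^2}$ and $\gamma_\res\e^{-Y^2/2}$ are bounded by positive powers of $\vartheta$.
Equations~\eqref{eq:core} and \eqref{eq:tail} then give
\begin{equation}
 \sup_y\br y^{N'}\gamma_sH_0(y)=O(1)
 \label{eq:tight}
\end{equation}
for every fixed $N'$, so that $\gamma_s/\gamma_\tr$ is bounded.

Appendix~\ref{app:slow} shows that every limit point of this ratio obeys
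\begin{equation}
 1\le\frac{32\sqrt\pi}5\,\frac{\gamma_s}{\gamma_\tr}\le1+\frac{928}{1323\sqrt7}.
 \label{eq:constants}
\end{equation}
The memory factor therefore eventually satisfies
\begin{equation}
 2.96\times10^{-3}\le\frac K{u_r^{7/2}}\le3.75\times10^{-3}.
 \label{eq:power}
\end{equation}
Three powers of $u_r$ arise because $\gamma_Q$ counts the large heat-current changes of the fast partners.
The remaining half power is the inverse probability that a member of a resonant triple has a thermal momentum.

The same appendix shows that any fixed smooth $\phi$ of compact support has $D[\phi]=O(\gamma_s)$.
Choosing $\|\psi_3-\phi\|\le\epsilon$, we find for $X>1$
\begin{subequations}
\label{eq:weights}
\begin{align}
 \nu_3(\lambda>X\gamma_s)^{1/2}&\le\epsilon+\left(\frac{D[\phi]}{X\gamma_s}\right)^{1/2},\\
 \nu_3(\lambda<\gamma_s/X)&\le\frac{\gamma_s}{X\gamma_\tr}.
\end{align}
\end{subequations}
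Both weights become arbitrarily small when $\epsilon$ is small and $X$ is large.
Asymptotically, all the heat-current weight thus lies at rates of order $\gamma_s$.
The partial transfer to slow modes seen in Ref.~\cite{Guo2026} becomes complete.

The pair in Ref.~\cite{Guo2026} has the larger initial rate and conductivity at the higher resonance energy.
The effect is unbounded in this direction as well.
At threshold, $\gamma_Q\asymp\gamma_\tr\asymp1$.
At the position $u_r\simeq2L$ defined by $\gamma_\res=u_r^{7/4}$, Eq.~\eqref{eq:power} gives $\gamma_Q\asymp\kappa(0)\asymp L^{7/4}$.

\subsection{Reversals of the finite-frequency response}

For finite $\kappa(0)$, the measure $\nu_3$ has no weight at $\lambda=0$.
Equation~\eqref{eq:kappa} then gives the standard sum rule~\cite{Kubo1957} and high-frequency limit,
\begin{equation}
 \int_0^\infty\dd\omega\,\Ree\kappa=\frac\pi2,\qquad
 \lim_{\omega\to\infty}\omega^2\Ree\kappa=\gamma_Q.
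\end{equation}
Suppose that one state has both the larger initial rate and the larger finite conductivity.
The difference of the responses is then positive at both ends and has zero integral.
Every such pair thus has at least two reversals, at any temperature.

A third reversal requires information about the spectra.
We choose
\begin{equation}
 u_r^A=L,\qquad u_r^B=(\vartheta L^5)^{1/6},
 \label{eq:pair}
\end{equation}
and write $r(\omega)=\Ree\kappa_A(\omega)/\Ree\kappa_B(\omega)$.
State $A$ satisfies Eq.~\eqref{eq:window}.
Its slow rate and the two initial rates are
\begin{equation}
 \gamma_s\asymp\frac{L^{5/2}}\vartheta,\quad
 \gamma_B\equiv\gamma_Q^B\asymp\frac{L^5}\vartheta,\quad
 \gamma_Q^A\asymp\frac{L^6}\vartheta.
\end{equation}
These give $r(\infty)\asymp L$.
Equation~\eqref{eq:law} gives $K_B=\vartheta^{-1/2}L^{O(1)}$, and hence $r(0)=\vartheta^{1/2}L^{O(1)}$.

For state $B$, Eq.~\eqref{eq:estres} and the weighted arithmetic-geometric mean inequality imply
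\begin{equation}
 \Omega(y)+p\,\e^{-y^2/2}\gtrsim\gamma_B^{1/3}p^{2/3}\e^{-5y^2/6}.
\end{equation}
Equation~\eqref{eq:master} then yields
\begin{equation}
 p\,\tilde C_3^B(p)\lesssim(p/\gamma_B)^{1/3}.
 \label{eq:Bbound}
\end{equation}
Since $\Ree\kappa(\omega)\le2\tilde C_3(\omega)$, we have $\gamma_s\Ree\kappa_B(\gamma_s)\lesssim L^{-5/6}$.
Equation~\eqref{eq:weights} gives $\gamma_s\Ree\kappa_A(\gamma_s)\gtrsim1$.
Therefore $r(\gamma_s)\gtrsim L^{5/6}$.

The weight of state $B$ below a rate $p$ is at most $2p\tilde C_3^B(p)$, and its weight above $X\gamma_B$ is at most $1/X$.
By Eq.~\eqref{eq:Bbound}, at least half of its weight lies within a fixed factor of $\gamma_B$.
Thus $\gamma_B\Ree\kappa_B(\gamma_B)\gtrsim1$.
For state $A$, the product $\gamma_B\Ree\kappa_A(\gamma_B)$ is the mean of the bounded function $\lambda\gamma_B/(\lambda^2+\gamma_B^2)$.
This mean tends to zero by Eq.~\eqref{eq:weights}, because $\gamma_s/\gamma_B\to0$.
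Therefore $r(\gamma_B)\to0$.

Table~\ref{tab:ratio} collects the four results.
For all sufficiently small $\vartheta$, the responses cross at least once in each of the three intervening intervals.
The contrast diverges on both sides of each reversal.

\begin{table}[t]
 \caption{Response ratio for the pair in Eq.~\eqref{eq:pair} at four increasing frequencies.}
 \label{tab:ratio}
 \begin{ruledtabular}
 \begin{tabular}{ccc}
 $\omega$ & $r(\omega)$ & Limit as $\vartheta\to0$\\
 \hline
 $0$ & $\vartheta^{1/2}L^{O(1)}$ & $0$\\
 $\gamma_s$ & $\gtrsim L^{5/6}$ & $\infty$\\
 $\gamma_B$ & $o(1)$ & $0$\\
 $\infty$ & $\asymp L$ & $\infty$\\
 \end{tabular}
 \end{ruledtabular}
\end{table}

\subsection{Range of validity}

Equation~\eqref{eq:master}, the finiteness criterion, and the sum-rule argument do not require small $\vartheta$.
The other results are asymptotic.
We have not evaluated the constants in Eq.~\eqref{eq:master}, so we give no certified temperature for their onset.
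For the same reason, our bounds do not locate the transport optimum at the four temperatures of Ref.~\cite{Guo2026}.

The bracket in Eq.~\eqref{eq:law} is positive for $\ell>(11+4\sqrt6)u_r$.
If the error term is ignored, this requires $\vartheta$ below about $10^{-3}$ at $u_r=0.25$ and about $10^{-16}$ at $u_r=4$.
This rough estimate is consistent with the weak temperature dependence reported near $u_r=4$.
It suggests that fast particles first become important close to threshold, whereas the inversion of the optima lies far outside practical conditions.
Corrections to Eq.~\eqref{eq:power} are also substantial at moderate $u_r$.
At $u_r=10$, that expression gives values from 9 to 12, whereas Ref.~\cite{Guo2026} reports $K=36.4$ at $\vartheta=0.01$.

The limit $\vartheta\to0$ preserves the separation between the resonant collision delay and the relaxation time.
For a narrow resonance, the Wigner delay is $t_W\simeq2/(\pi T\vartheta^2u_r^3)$.
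The product $\gamma_0\gamma_\res t_W\simeq(2\sqrt3/9)z^2u_r^3\e^{-u_r}$ is small and independent of $\vartheta$.
All our statements concern the kinetic operator at leading order in fugacity.
They exclude two-body backgrounds and hydrodynamic long-time tails~\cite{Narayan2002}.

\section{Summary and perspectives}
\label{sec:summary}

We have bounded the zero-frequency heat response of a one-dimensional Fermi gas with three-body collisions from above and below.
The bounds follow from an exact identity on one energy shell and apply to any energy dependence of the scattering probability.

At a narrow resonance, they determine the memory factor through Eq.~\eqref{eq:law}.
Fast particles that miss the resonance produce a memory factor as large as $\vartheta^{-1}$, up to logarithms.
To the same accuracy, the initial rate and the conductivity can be enhanced together by $\vartheta^{-1/2}$ and by no more.
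For higher resonances, thermal particles are the slow ones, and the memory factor grows as $u_r^{7/2}$.
The two mechanisms balance at $u_r\simeq0.096\ln(1/\vartheta)$, where integrated relaxation is fastest.
Comparing one state of each kind gives at least three reversals of the dissipative response.

Explicit constants in Eq.~\eqref{eq:master} would fix the temperatures at which these laws set in.
The exact coefficient in Eq.~\eqref{eq:power} and the largest possible number of reversals remain to be determined.
Since the shell identity does not involve the angular weight, it may also be useful for three-body collisions of bosons.

\appendix
\section{Bounds on the full collision operator}
\label{app:bounds}

\subsection{Local estimate on one energy shell}

Fix a momentum $y_0$ and set $h=1/\br{y_0}$.
Let $f$ be smooth and supported in $|y-y_0|\le h$, with $|f^{(k)}|\le h^{-k}$ for $0\le k\le9$.
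We show that, for every $u>0$,
\begin{equation}
 B_u(y_0)\left|\int\dd y\,f\phi'''\right|^2\lesssim\br{y_0}^ND_u[\phi].
 \label{eq:local}
\end{equation}
By reflection, we may take $y_0\ge0$.

The idea is to apply Eq.~\eqref{eq:identity} where the center $|s|$ is smallest, while avoiding the zeros of $\rho_u$.
Let $\xi_0=\min(y_0,R)$ and $\delta=\min(h,R)/16$.
If $\xi_0/R$ lies in $[0,\frac14]$ or $[\frac12,\frac34]$, we set $I=[\xi_0+\delta,\xi_0+2\delta]$.
Otherwise, we set $I=[\xi_0-2\delta,\xi_0-\delta]$.
The interval $I$ lies in $(0,R)$, at distance at least $\delta$ from $R/2$ and $R$.

For $\xi_0\le R/4$, we have $\xi\le3R/8$ on $I$, and thus $R\rho_u\gtrsim1$.
In the other cases, $R<4y_0$, so that $\delta/R\gtrsim\br{y_0}^{-2}$ and $R\rho_u\gtrsim(\delta/R)^{5/2}$.
For $\xi\in I$ and $|y-y_0|\le h$, we also have $|s|\le[y_0-R]_++2h$.
Since $hy_0\le1$, these facts give
\begin{equation}
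 g(s)\rho_u(\xi)\gtrsim\frac1{R\br{y_0}^5}\exp\left(-\frac32[y_0-R]_+^2\right).
 \label{eq:weightlow}
\end{equation}

Choose a smooth $\chi$ supported in $I$, with unit integral and $|\chi^{(l)}|\lesssim\delta^{-1-l}$ for $l\le9$.
The change from $(s,\xi)$ to $(y,\xi)$ has unit Jacobian.
Equation~\eqref{eq:identity} and integration by parts give
\begin{equation}
 \int\dd y\,f\phi'''=\int\dd y\,\dd\xi\,J\Psi,\qquad
 J=\mathcal P^\dagger[f(y)\chi(\xi)].
 \label{eq:flow}
\end{equation}
When momenta are assigned degree one and $u$ degree two, $\mathcal P$ is homogeneous of degree $-3$.
Its formal adjoint $\mathcal P^\dagger$ is therefore a fixed linear combination of terms
\begin{equation}
 u^{-\sigma}\xi^i\partial_y^k\partial_\xi^l,\quad
 \sigma\in\{0,1\},\quad k+l=i-2\sigma+3\le9.
\end{equation}
Because $\delta\le h$, each term contributes at most a constant times $\delta^{-4}(\delta^2/u)^\sigma(\xi/\delta)^i$ to $|J|$.
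On $I$, we have $\delta^2\le u$ and $\xi/\delta\lesssim\br{y_0}^2$.
Hence $|J|\lesssim\br{y_0}^N\delta^{-4}$ on a set of area at most $2\delta$.
Using $\delta\ge h\min(1,R)/16$ and Eq.~\eqref{eq:weightlow}, we obtain
\begin{equation}
 \int\dd y\,\dd\xi\,\frac{J^2}{g\rho_u}
 \lesssim\frac{\br{y_0}^NR\,\e^{\frac32[y_0-R]_+^2}}{\min(1,R)^7}
 \asymp\frac{\br{y_0}^N}{B_u(y_0)}.
\end{equation}
The Cauchy--Schwarz inequality in Eq.~\eqref{eq:flow} proves Eq.~\eqref{eq:local}.

\subsection{Upper bound}

We integrate Eq.~\eqref{eq:local} against $\mu(u)$.
Moving the three derivatives onto $f$ also gives $|\int f\phi'''|^2\lesssim\br{y_0}^N\e^{y_0^2/2}\|\phi\|^2$.
Together, the two estimates yield
\begin{equation}
 \left|\int\dd y\,f\phi'''\right|^2\lesssim
 \br{y_0}^N\frac{D[\phi]+p\|\phi\|^2}{\Omega(y_0)+p\,\e^{-y_0^2/2}}.
 \label{eq:local2}
\end{equation}

Let $\theta\ge0$ be smooth and supported in $[-1,1]$, with $\sum_{i\in\mathbb Z}\theta(t-i)=1$.
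We set $t(y)=4y\sqrt{1+y^2}$ and $\theta_i(y)=\theta(t(y)-i)$, and we define the centers $\bar y_i$ by $t(\bar y_i)=i$.
Since $t'(y)\ge2\sqrt2\br y$, the function $\theta_i$ is supported within $1/\br{\bar y_i}$ of its center.
Its $k$th derivative is $O(\br{\bar y_i}^k)$.
Moreover, $\br{\bar y_i}\asymp(1+|i|)^{1/2}$, so $\sum_i\br{\bar y_i}^{-3}$ converges.

Three integrations by parts give
\begin{equation}
 (\psi_j,\phi)_0=\frac1{\sqrt{j!}}\sum_iT_i,\quad
 T_i=\int\dd y\,w_0\He_{j-3}\theta_i\phi'''.
\end{equation}
The factor multiplying $\phi'''$ is $O(\br{\bar y_i}^{j-3}\e^{-\bar y_i^2/2})$ times an admissible $f$.
Equation~\eqref{eq:local2} therefore gives
\begin{equation}
 T_i^2\lesssim\br{\bar y_i}^NH_p(\bar y_i)\left(D[\phi]+p\|\phi\|^2\right).
 \label{eq:pieces}
\end{equation}
Taking square roots and summing over $i$ proves the upper bound in Eq.~\eqref{eq:master}, with $N$ increased by 6.

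\subsection{Lower bound}

We use the trial function $\phi(y)=\psi_j(y)\theta((y-y_0)/h)$.
It obeys $(\psi_j,\phi)_0\gtrsim h\e^{-y_0^2/2}$.
For large $|y_0|$, this follows from $\psi_j^2\ge1$, and for bounded $y_0$ it follows from positivity and continuity.
Both $|\phi|$ and $|\phi'''|$ are $O(\br{y_0}^N)$, and $\|\phi\|^2\lesssim\br{y_0}^N\e^{-y_0^2/2}$.

The interval $[s-R,s+R]$ meets the support of $\phi$ only if $|s|\ge|y_0|-R-h$.
The Gaussian probability of this event is at most a constant times $\exp(-\frac32[\,|y_0|-R\,]_+^2)$.
For $R\ge1$, we bound $D_u$ by the mean of $\Phi^2$, which is at most nine times the mean of $\phi(y_1)^2$.
The $\xi$ integral then supplies a factor $1/R$ through Eq.~\eqref{eq:rho}.
For $R\le1$, Taylor's theorem gives
\begin{equation}
 |\Phi-3\phi(s)-u\phi''(s)|\le\frac{R^3}2\max_{|y-s|\le R}|\phi'''(y)|.
\end{equation}
Replacing $\bar\Phi$ by $3\phi+u\phi''$ can only increase $D_u$, so this case supplies a factor $R^6$.
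In both cases, $D_u[\phi]\lesssim\br{y_0}^NB_u(y_0)$.
Hence $D[\phi]\lesssim\br{y_0}^N\Omega(y_0)$, and Eq.~\eqref{eq:var} gives the lower bound in Eq.~\eqref{eq:master}.

\section{Energy integrals with the complete amplitude}
\label{app:energy}

We first compare $\mu$ with the elementary function
\begin{equation}
 M(u)=\min\left\{\vartheta^{-4},\frac{u^6}{(u-u_r)^2}\right\}.
\end{equation}
Equations~\eqref{eq:ab} and \eqref{eq:form} give $280\mu=\vartheta^2u^6\e^{-(1+2\vartheta)u}/(a^2+b^2)$.
At all energies, $|a|\lesssim\vartheta|u-u_r|$ and $b\lesssim\vartheta^3u^3$.
The quotient $a(x)/(x-x_r)$ is continuous and positive on the compact set $0\le x\le x_m/2$, $0\le x_r\le x_m$.
Thus $|a|\gtrsim\vartheta|u-u_r|$ for $x\le x_m/2$.
For larger $x$, we have $|u-u_r|\le u$, and hence $M\asymp\vartheta^{-4}$.
Together with unitarity, these facts give
\begin{equation}
 \e^{-(1+2\vartheta)u}M(u)\lesssim\mu(u)\lesssim\e^{-u}M(u).
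 \label{eq:mu}
\end{equation}

Let $d=\min(1,u_r/2)$.
Integrating the upper bound gives
\begin{subequations}
\label{eq:split}
\begin{align}
 \int_{|u-u_r|\le d}\dd u\,\mu&\lesssim\vartheta^{-2}u_r^3\e^{-u_r},\label{eq:inside}\\
 \int_{|u-u_r|>d}\dd u\,\mu\,(1+u^3)&\lesssim\gamma_\bg.\label{eq:outside}
\end{align}
\end{subequations}
For $u_r\le2$, the second line follows from $M\le9u^4$ outside the window.
For $u_r>2$, we use $M\le4u^6/u_r^2$ below $u_r/2$ and $M\le u^6$ on the remaining range.
These estimates prove the upper bound in Eq.~\eqref{eq:estQ}.

On the interval $u_r\le u\le u_r+\vartheta^2u_r^3$, we have $M=\vartheta^{-4}$.
For $u_r\le3L$, this interval is shorter than one, and $B_u\gtrsim B_{u_r}$ on it.
Equation~\eqref{eq:mu} then proves Eq.~\eqref{eq:estres} and $\gamma_Q\gtrsim\gamma_\res$.
For every $u_r$ and $u\ge1$, we have $M\ge\gamma_\bg$.
Integration over $1\le u\le2$ gives $\gamma_Q\gtrsim\gamma_\bg$ and completes Eq.~\eqref{eq:estQ}.
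On the interval $1\le u-y^2/3\le2$, we have $R\ge2|y|/3$, and thus $B_u(y)\gtrsim\br y^{-1}\e^{-y^2/6}$.
This interval proves Eq.~\eqref{eq:estbg}.

To obtain Eq.~\eqref{eq:estup}, we use the narrower window $|u-u_r|\le d/\br y$.
Inside it, $|R-R_r|\le1/\br y$, so $B_u(y)\lesssim B_{u_r}(y)$.
Its contribution is $O(\Omega_\res)$ by Eq.~\eqref{eq:inside}.
Outside it, $M\lesssim u^4\br y^2(1+u_r)^2$.
For $u\le y^2$, we apply
\begin{equation}
 u+\tfrac32\big[\,|y|-R\,\big]_+^2\ge\tfrac12y^2,
\end{equation}
where equality holds at $R=2|y|/3$.
For $u>y^2$, we apply $\e^{-u}\le\e^{-y^2/2}\e^{-u/2}$.
Both ranges are bounded by the second term of Eq.~\eqref{eq:estup}.

\section{Coefficient of the slow relaxation time}
\label{app:slow}

All limits in this appendix obey Eq.~\eqref{eq:window}, which implies $\gamma_\bg=o(\gamma_s)$.
Equations~\eqref{eq:gQ}, \eqref{eq:gs}, and \eqref{eq:outside} give
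\begin{equation}
 \int_{|u-u_r|\le1}\dd u\,\mu(u)=[1+o(1)]\,\frac{\pi R_r}6\gamma_s.
 \label{eq:mass}
\end{equation}

\subsection{Trial functions}

Let $\phi$ be a fixed smooth function of compact support.
We bound $D_u[\phi]$ by the mean of $\Phi^2$ and let $u\to\infty$.
Two momenta can lie in the support together only if $|s|\gtrsim R$, so the cross terms are exponentially small.
By Eq.~\eqref{eq:rho} and dominated convergence, $R$ times the diagonal terms tends to $(6/\pi)\int\phi^2\dd y$.
Energies outside the window contribute $O(\gamma_\bg)$ to $D[\phi]$.
Equation~\eqref{eq:mass} therefore gives
\begin{equation}
 \limsup\frac{D[\phi]}{\gamma_s}\le\int\dd y\,\phi^2.
\end{equation}
We insert this in Eq.~\eqref{eq:var} and let $\phi$ approach $w_0\psi_3$ in $L^2(\dd y)$.
The result is
\begin{equation}
 \liminf\frac{\gamma_s}{\gamma_\tr}\ge\int\dd y\,w_0^2\psi_3^2
 =\frac16\int\frac{\dd k}{2\pi}k^6\e^{-k^2}=\frac5{32\sqrt\pi}.
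\end{equation}

\subsection{Limit of optimizing sequences}

Take a sequence of states and trial functions with $D[\phi]=\gamma_s$, such that $(\psi_3,\phi)_0^2$ tends to $\limsup\gamma_s/\gamma_\tr$.
By Eq.~\eqref{eq:mass}, each has an energy $|u-u_r|\le1$ with $D_u[\phi]\le[1+o(1)]\,6/(\pi R)$.
The range $|\xi|<R/2$ carries one third of $D_u$, and $\pi R\rho_u/2\to1$ locally uniformly.
Along a subsequence, the functions $\Psi$ thus converge weakly in $L^2$ on compact sets to a limit with
\begin{equation}
 \int_{\mathbb R^2}\dd s\,\dd\xi\,g\,\Psi_\infty^2\le1.
 \label{eq:norm}
\end{equation}
By Eq.~\eqref{eq:identity}, $\phi'''$ converges as a distribution to a limit $F$.

We next show that the angular mean drops out of the limit.
With $Z=\phi''(y)-\bar\Phi''(s)/3$, differentiation of Eq.~\eqref{eq:APsi} gives
\begin{align}
 \partial_\xi\mathcal A\Psi={}&3\left(\xi-\frac{\xi^3}u\right)\phi'''+\left(1-\frac{9\xi^2}u\right)Z,
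 \label{eq:rel1}\\
 \xi^{-1}\partial_+\mathcal A\Psi={}&\frac92\left(1-\frac{\xi^2}u\right)\phi'''-\frac{9\xi}uZ\nonumber\\
 &-\frac16\left(1-\frac{3\xi^2}u\right)\bar\Phi'''.
 \label{eq:rel2}
\end{align}
The first relation shows that $Z$ converges as a distribution.
Hence $\bar\Phi'''=3\partial_-Z$ has a limit $G(s)$.
The operator $\mathcal A$ tends to $\mathcal A_\infty=\frac43(\xi\partial_+^2-\partial_+)$.
By Eq.~\eqref{eq:A}, $\xi^{-1}\partial_+\mathcal A$ equals $\frac43\partial_+^3$ plus $1/u$ times an operator with polynomial coefficients.
Using $\partial_\xi Z=\phi'''$, we obtain from Eqs.~\eqref{eq:rel1} and \eqref{eq:rel2}
\begin{align}
 \partial_\xi^2\mathcal A_\infty\Psi_\infty&=(3\xi\partial_\xi+4)F(s+\xi),\\
 8\partial_+^3\Psi_\infty&=27F(s+\xi)-G(s).
 \label{eq:lim2}
\end{align}
Eliminating $F$ gives
\begin{equation}
 4G(s)=\left[27\partial_\xi^2\mathcal A_\infty-8(3\xi\partial_\xi+4)\partial_+^3\right]\Psi_\infty.
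\end{equation}
We test this equation against $f(s)\chi(\xi/X)/X$, where $f$ and $\chi$ are smooth with compact support and $\int\chi=1$.
The left side is $4\int fG$ for every $X$.
The adjoint of the bracket produces a function of size $O(1/X)$ on a region of area $O(X)$ with bounded $s$.
By Eq.~\eqref{eq:norm}, the right side is $O(X^{-1/2})$.
Letting $X\to\infty$ gives $G=0$.

\subsection{Fourier bound}

In the variables $s$ and $\zeta=\xi-2s$, Eq.~\eqref{eq:lim2} becomes $\partial_s^3\Psi_\infty=27F(\zeta+3s)$.
Averaging over $s$ at fixed $\zeta+3s$ expresses $F$ through derivatives of square-integrable functions, up to third order.
Thus $F$ is tempered, and its Fourier transform $\hat F$ is a function.
For almost every $k$, the transform of $\Psi_\infty$ in $\zeta$ equals $\hat F(k)\e^{3\ii ks}/(\ii k)^3$ plus a quadratic polynomial in $s$.

The squared Hermite coefficients of $\e^{3\ii ks}$ under the weight $g$ are $\e^{-3k^2}(3k^2)^l/l!$.
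Its squared distance from the quadratic polynomials is therefore
\begin{equation}
 P(k)=1-\e^{-3k^2}\left(1+3k^2+\tfrac92k^4\right).
\end{equation}
Equation~\eqref{eq:norm} then implies $\int\dd k\,|\hat F|^2P/(2\pi k^6)\le1$.

By Eqs.~\eqref{eq:tight} and \eqref{eq:pieces}, the terms $T_i$ are $O(\br{\bar y_i}^{-3})$ uniformly along the sequence.
Their sum $\sqrt6(\psi_3,\phi)_0$ therefore converges to $\int w_0F\,\dd y$.
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}
 \limsup\frac{\gamma_s}{\gamma_\tr}\le\frac16\int\frac{\dd k}{2\pi}\frac{k^6\e^{-k^2}}{P(k)}.
\end{equation}
The Taylor remainder and Jensen's inequality give
\begin{equation}
 \e^t-1-t-\frac{t^2}2=\frac{t^3}2\int_0^1\dd v\,(1-v)^2\e^{tv}\ge\frac{t^3}6\e^{t/4}.
\end{equation}
With $t=3k^2$, this yields
\begin{equation}
 \frac{k^6}{P(k)}\le k^6+\frac29\left(1+3k^2+\frac92k^4\right)\e^{-3k^2/4}.
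\end{equation}
The two terms integrate against $\e^{-k^2}$ to $15\sqrt\pi/8$ and $580\sqrt\pi/(441\sqrt7)$.
The second value divided by the first is $928/(1323\sqrt7)$, which proves Eq.~\eqref{eq:constants}.

\end{document}
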